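\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{array,longtable}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\kb}{\bar k}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dic}{Dic}
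\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Automorphism groups of cubics over non-closed fields]{Automorphism Groups of Smooth Cubic Threefolds and Fourfolds over Non-closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, Fu, Wang and Zheng found $156$ (respectively, $40$) families of smooth cubic fourfolds (respectively, threefolds) with specified automorphism group action. We extend this classification to non-closed fields. For every field of characteristic zero, we determine which families occur, and which fourfold families occur with all their automorphisms. New groups appear over non-closed fields, and we characterize them over every Hilbertian field. Exactly $62$ (respectively, $18$) actions occur as full automorphism groups over $\RR$, and exactly $119$ (respectively, $26$) over $\QQ$.
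\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\emph{Notation.}
\begin{enumerate}
\item The field $k$ has characteristic zero, and $\Gamma=\Gal(\kb/k)$. We write $\zeta_r$ for a primitive $r$-th root of unity, $\omega=\zeta_3$, and $\mu_3=\langle\omega I_n\rangle$. The map $\pi$ is the projection $\GL_n\to\PGL_n$.
\item A cubic over $k$ is a hypersurface $X_F\subset\PP^{n-1}_k$, where $F$ is a smooth cubic form and $n=5$ or $6$. We write $\Aut(F)$ for the stabilizer of $F$ in $\GL_n(\kb)$. Then $\Aut_k(X_F)=\pi(\Aut(F))^\Gamma$, and $K_F$ denotes the inverse image of this group in $\Aut(F)$.
\item For a finite group $K\leq\GL_n(\kb)$, let $W_K$ be its space of invariant cubic forms, and let $C(K)$ and $N(K)$ be its centralizer and normalizer in $\GL_n$. Put $m(K)=\dim W_K-\dim C(K)$.
\item We call $K$ \emph{strict} if it contains $\mu_3$ and fixes a smooth cubic form. It is \emph{saturated} if moreover $\Aut(F)=K$ for general $F\in W_K$.
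\item The groups $D_{2r}$ and $\Dic_3$ are dihedral of order $2r$ and dicyclic of order $12$. We put $F_{21}=C_7:C_3$ and $\Hol(r)=C_r:\Aut(C_r)$.
\end{enumerate}

\section{Introduction}

For a smooth cubic $X_F$ over $k$, we want to determine $\Aut_k(X_F)$ together with its action. Following \cite{FWZ}, we record the action by a linear group. The \emph{type} of $X_F$ is the $\GL_n(\kb)$-conjugacy class of $K_F$, and its \emph{geometric type} is that of $\Aut(F)$.

For $k=\kb$ the two notions agree and the answer is known. Wei--Yu \cite{WY} and Yang--Yu--Zhu \cite{YYZ} found the groups acting on smooth cubic threefolds and fourfolds. Laza--Zheng \cite{LZ} and Koike \cite{Koi} classified the symplectic groups and their representations. Fu--Wang--Zheng \cite[Theorems~1.1, 1.2 and Remark~1.3]{FWZ} then proved that there are exactly $156$ conjugacy classes $H_1,\dots,H_{156}$ of saturated groups for $n=6$, and exactly $40$ for $n=5$. We number the families as in \cite[Tables~1 and~3]{FWZ}. We put $G_i=\pi(H_i)$ and write $e_i=|\det H_i|$ for the non-symplectic index. Family $i$ is \emph{liftable} if $G_i$ lifts to $\GL_6$, and \emph{$F$-liftable} if it lifts to $H_i$. These data are listed in \cite[Table~1]{FWZ}.

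Much less is known over other fields. Koike \cite[Theorem~1.2]{Koi} found fields of definition for the cubic fourfolds with maximal symplectic group. He--Li--Wang--Zheng \cite{HLWZ} gave equations for those with an automorphism of order $7$. By \cite[\S6.2]{FWZ}, each of the $156$ families is equivalent to its complex conjugate, but this does not provide a real member. For cubic surfaces, Smith \cite{Smi} found the groups that act over each field of characteristic zero; see also \cite{Yas} for real del Pezzo surfaces and \cite{Yan} for fields of moduli.

Our first result removes the assumption $k=\kb$ from the count of families.

\begin{thm}\label{thm:fields}
Let $k$ be any field of characteristic zero.
\begin{enumerate}
\item The geometric types $H_5,H_6$ occur over $k$ if and only if $\sqrt6\in k$, and $H_{13},H_{14}$ occur if and only if $\sqrt2\in k$. The other $152$ geometric types of cubic fourfolds, and all $40$ geometric types of cubic threefolds, always occur.
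\item There is a cubic fourfold over $k$ of geometric type $H_i$ with all its automorphisms defined over $k$ if and only if the following three conditions hold: $\zeta_{e_i}\in k$; $\omega\in k$ if family $i$ is not $F$-liftable; and $k$ contains the entry below, if there is one.
\[
\begin{array}{c|c|c|c|c|c|c}
i=5,6,20,43&7&13,14,76&44&49,75,79&59&48\\ \hline
\sqrt{-2}&\sqrt{-11}&\sqrt2&\zeta_8&\zeta_4&\omega&a,b\text{ with }a^2+b^2=-1
\end{array}
\]
These conditions hold for all $156$ families if and only if $k\supseteq\QQ(\zeta_{96},\sqrt{-11})$.
\end{enumerate}
\end{thm}

In general $K_F$ is not saturated, so new types appear. We list them when $k$ is formally real. In this case $K_F=\mu_3\times G$ for a real linear group $G\cong\Aut_k(X_F)$, and the type is equivalent to the conjugacy class of $G$.

\begin{thm}\label{thm:fourfold}
Let $k$ be formally real. The type of a smooth cubic fourfold over $k$ is given by one of the $127$ pairwise nonconjugate groups in Tables~\ref{tab:real} and~\ref{tab:split}.
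\begin{enumerate}
\item If $k$ is real closed, exactly $62$ of them occur.
\item If $k$ is Hilbertian, four of them occur if and only if $\sqrt2\in k$, four others occur if and only if $\sqrt3\in k$, and the remaining $119$ always occur.
\end{enumerate}
In particular, there are exactly $62$ types over $\RR$ and $119$ over $\QQ$.
\end{thm}

\begin{thm}\label{thm:threefold}
There are exactly $18$ types of smooth cubic threefolds over a real closed field. There are exactly $26$ over a formally real Hilbertian field, such as $\QQ$.
\end{thm}

For example, $C_7$ and $\Hol(9)$ are automorphism groups of cubic fourfolds over $\QQ$, but not over $\RR$ or $\CC$. The subgroup $D_{18}<\Hol(9)$ is not a full automorphism group over any of these three fields.

The existence statements rest on a criterion that holds over every Hilbertian field, and so over every number field. Let $K$ be a $\Gamma$-stable strict group with $\pi(K)\leq\PGL_n(k)$. Up to conjugacy by $C(K)$, there is a unique saturated group $H\geq K$ with $m(H)=m(K)$. Define
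\begin{align*}
\calA(K)&=\{\alpha\in\Aut(H)\mid \alpha|_K=\sigma|_K\text{ and }\tr\circ\,\alpha=\sigma\circ\tr\text{ for some }\sigma\in\Gamma\},\\
K^{\cl}&=\{h\in H\mid \alpha(h)\in\mu_3h\text{ for all }\alpha\in\calA(K)\}.
\end{align*}

\begin{thm}\label{thm:hilbert}
If $K=K_F$ for a smooth form $F$ over $k$, then $K=K^{\cl}$. If $k$ is Hilbertian, some smooth $F\in W_K(k)$ has type $K^{\cl}$; in particular, the converse holds.
\end{thm}

For Hilbertian fields that are not formally real, Theorem~\ref{thm:hilbert} decides each case, but we do not tabulate the outcome. For the remaining non-closed fields, other than real closed ones, we give only necessary conditions on the new types. We use the computer-assisted classification of \cite{FWZ} as input. No further machine computation is needed.

After the preliminaries, \S\ref{sec:fields} proves Theorem~\ref{thm:fields} and \S\ref{sec:hilbert} proves Theorem~\ref{thm:hilbert}. We then treat the indecomposable and decomposable cases over formally real fields, and deduce Theorems~\ref{thm:fourfold} and~\ref{thm:threefold} in \S\ref{sec:proofs}. The tables and their notation are in \S\ref{sec:tables}.

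\section{Preliminaries}

\subsection{Saturation}

Let $R=R(F)$ be the Jacobian ring of a smooth cubic form $F$. As an $\Aut(F)$-module, the space of cubic forms is $\mathfrak{gl}_n\cdot F\oplus N$, where $\mathfrak{gl}_n\cdot F\cong\mathfrak{gl}_n$ and $N\cong R_3$. Hence
\begin{equation}\label{eq:m}
m(K)=\dim R_3^K\qquad\text{for }K\leq\Aut(F).
\end{equation}
We call a subgroup $K\leq H$ \emph{dense} if $m(K)=m(H)$. If $H$ is also saturated, we call it a \emph{saturation} of $K$.

\begin{lem}\label{lem:sat}
Let $K\leq\Aut(F)$.
\begin{enumerate}
\item The set $\{h\in\Aut(F)\mid m(\langle K,h\rangle)=m(K)\}$ is a saturation of $K$.
\item If $H$ is a saturation of $K$, then $C(K)\cdot W_H$ is Zariski dense in $W_K$. Any two saturations of $K$ are conjugate under $C(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Smooth forms make up an affine variety on which $\GL_n$ acts with finite stabilizers. By Luna's slice theorem \cite{Lun}, $\Aut(F+v)$ is the stabilizer of $v$ in $\Aut(F)$ for all $v$ in a neighbourhood of $0\in N$. In particular, the order of the automorphism group is upper semicontinuous, so the automorphism group of any smooth form is saturated.

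By \eqref{eq:m}, the set in (1) is the pointwise stabilizer of $N^K$. It therefore equals $\Aut(F+v)$ for general $v\in N^K$. This proves (1).

For (2), take a smooth $F\in W_H$. Then $W_K=\mathfrak{gl}_n^K\cdot F\oplus N^K$ and $N^K=N^H\subset W_H$. Thus $C(K)\times W_H\to W_K$ has surjective differential at $(1,F)$. It follows that the automorphism group of a general member of $W_K$ is $C(K)$-conjugate to $H$.
\end{proof}

\subsection{Galois descent}

A saturated group $H$ is the pointwise stabilizer of $W_H$. So it is $\Gamma$-stable if and only if $W_H$ is defined over $k$.

\begin{prop}\label{prop:descent}
Every $\Gamma$-stable saturated group is $\Aut(F)$ for a smooth form $F$ over $k$. Every type that occurs over $k$ is the type of a form $F$ such that $K_F$ is dense in $\Aut(F)$.
\end{prop}

\begin{proof}
The first assertion holds because $W_H(k)$ is Zariski dense in $W_H$. For the second, let $F_0$ be a smooth form over $k$. The saturation $H\leq\Aut(F_0)$ of $K_{F_0}$ given by Lemma~\ref{lem:sat}(1) is $\Gamma$-stable, and $\pi(H)^\Gamma=\pi(K_{F_0})$. Take $F$ over $k$ with $\Aut(F)=H$.
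\end{proof}

\subsection{Additive splittings}\label{subsec:split}

Over $\kb$, a smooth cubic form is uniquely a sum of indecomposable forms in disjoint sets of variables \cite{Har}; see \cite[\S2.2]{FWZ}. Both $\Aut(F)$ and $\Gamma$ permute the summands.

The sums of two ternary forms make up families $1,4,9,21,22,23,24$. The family is determined by whether the two $j$-invariants are $0$, $1728$, or equal to each other. Put
\[
\tau=(1\,2\,3),\qquad \delta=\diag(1,\omega,\omega^2),\qquad \Phi=\tfrac1{\sqrt3}(\omega^{ab})_{0\leq a,b\leq2}.
\]
Then $\Phi^2=(2\,3)$. The Hesse form $w_1^3+w_2^3+w_3^3+tw_1w_2w_3$ has automorphism group $E_0=\langle\tau,\delta,\Phi^2\rangle$, of order $54$, if $j\neq0,1728$. For $t=0$ we have $j=0$, and the group is $\mu_3\wr S_3$. For $t=3(\sqrt3-1)$ we have $j=1728$, and the group is $\langle E_0,\Phi\rangle$; see \cite[Lemma~3.12]{YYZ}.

Let $\mathcal G$ be the Shephard--Todd group No.~$25$. It is generated by the reflections of order $3$ with roots $(0,0,1)$, $(0,1,0)$ and $(1,1,1)$. It has order $648$, normalizes $E_0$, and acts on $\langle\tau,\delta\rangle/\mu_3\cong\FF_3^2$ through $\SL_2(\FF_3)$.

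\section{Fields of definition}\label{sec:fields}

\subsection{Rational models}

In this subsection $\Gamma=\Gal(\overline\QQ/\QQ)$. Call a finite group $G$ \emph{good} if it has a continuous $\Gamma$-action for which every irreducible representation has a matrix model with $\rho(\sigma g)=\sigma(\rho(g))$. Such models were studied for reflection groups by Marin--Michel \cite{MM}.

\begin{lem}\label{lem:good}
The following groups and their direct products are good: $S_r$, $S_3\wr C_2$, $A$ and $A:C_2$ with $A$ abelian, $Q_8$, $A_4$, $\SL_2(\FF_3)$, and $\GL_2(\FF_3)$.
\end{lem}

\begin{proof}
Tensor products take care of direct products. All representations of $S_r$ and $S_3\wr C_2$ are defined over $\QQ$. Let $\Gamma$ act on $A$ by the cyclotomic character and trivially on $C_2$. The characters and the monomial models of the induced representations are then equivariant.

For the other groups we use $\Gamma$-stable subgroups of $\GL(U)$, with $\dim U=2$. For $Q_8$, take the generators $\diag(\zeta_4,-\zeta_4)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$; then $\Gamma$ acts trivially on the abelianization.

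The reflections of order $3$ fixing $x^4+xy^3$ generate $\SL_2(\FF_3)$. Its irreducible representations are $\Sym^aU\otimes\det^b$ with $0\leq a,b\leq2$. This also covers its quotient $A_4$.

The common stabilizer of $xy(x^4-y^4)$ and $x^8+14x^4y^4+y^8$ is $\GL_2(\FF_3)$. Its irreducible representations are of the form $\Sym^aU\otimes\det^b$, apart from the two-dimensional summand of $\Sym^4U$. This summand is unique, and hence is defined over $\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}(1)]
Families $5$ and $6$ each consist of one cubic. These cubics are defined over $\QQ(\sqrt6)$ and are exchanged by its conjugation \cite[Theorem~1.2]{Koi}. A cubic over $k$ is isomorphic to its conjugates over $k$, so either family occurs exactly when $\sqrt6\in k$. The same holds for families $13,14$ and $\sqrt2$, by \cite[Theorem~1.2(5)]{HLWZ}. For the other families it suffices, by Proposition~\ref{prop:descent}, to find a $\Gamma$-stable conjugate of $H_i$.

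Suppose that family $i$ is liftable. There are a representation $\rho$ and a linear character $\lambda$ of $G_i$ such that
\begin{equation}\label{eq:lift}
H_i=\{c\rho(g)\mid g\in G_i,\ c^3\lambda(g)=1\}.
\end{equation}
If $G_i$ is good, an equivariant model of $\rho$ makes this group $\Gamma$-stable. By \cite[Table~1]{FWZ}, Lemma~\ref{lem:good} covers all the remaining liftable families except $7,12,29,30,39,40,42$. Families $12,29,39,40,42$ have rational representations; see Table~\ref{tab:real}. Family $7$ is the suspension of the Klein cubic threefold. For family $30$, a rational basis of $W_H$ is given in \cite[\S8.3]{FWZ}.

Twenty non-liftable families remain. For the seven families of \S\ref{subsec:split}, note that every rational number is the $j$-invariant of a ternary cubic over $\QQ$. Family $41$ is the Klein cubic fourfold. Rational bases of $W_H$ are given in \cite[\S2]{Koi} for families $2,10$, and in \cite[\S8.3]{FWZ} for families $25,26,52,53,54$. By \cite[\S4.2]{FWZ}, suitable conjugates of $H_{112}$ and $H_{114}$ are generated by a permutation matrix and diagonal matrices. Each $\sigma\in\Gamma$ sends these generators to powers of themselves.

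We are left with families $17,18,33$. The group $H_{18}$ has GAP ID $[648,533]$, so it is isomorphic to $\mathcal G$. The matrix group $\mathcal G\leq\GL_3(\QQ(\omega))$ is $\Gamma$-stable, since conjugation inverts its generators. Let $U$ be its reflection representation. The irreducible representations of dimension at most $6$ that are nontrivial on the centre are $U\otimes\det^b$, $\Sym^2U\otimes\det^b$, and their duals. All of them are equivariant. Thus $H_{18}$ has a $\Gamma$-stable model in $\GL_6(\QQ(\omega))$, and so does $H_{17}=H_{18}\cap\SL_6$.

The three subgroups of index $2$ in $H_{17}$ give non-liftable symplectic actions of $C_3^2:C_4$. They are therefore conjugate to $H_{33}$ \cite{Koi}. The group $\Gamma$ permutes them through a quotient of order $2$, and hence fixes one.

Finally, consider a threefold family. By \cite[\S7]{FWZ}, its suspension is a fourfold family other than $5,6,13,14$. Take a form over $\QQ$ of that geometric type. The sum of its indecomposable summands in more than one variable is defined over $\QQ$. Adding cubes of new variables, to make five variables in all, gives the required threefold.
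\end{proof}

\subsection{Rational automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:fields}(2)]
Suppose that a conjugate $H$ of $H_i$ is $\Gamma$-stable and that $\Gamma$ acts trivially on $\pi(H)$. The determinant factors through $\pi(H)$, so $\zeta_{e_i}\in k$. If some $\sigma\in\Gamma$ inverts $\omega$, it fixes exactly one element of each coset of $\mu_3$. Its fixed group is then a complement to $\mu_3$, and the family is $F$-liftable.

An element of $H$ of order prime to $3$ is the only such element in its coset, so it lies in $\GL_6(k)$. We now take traces.
\begin{itemize}
\item Families $5,6,20,43,44$ contain an element of order $8$ and trace $\sqrt{-2}$.
\item Families $13,14,76$ contain an element of order $8$ and trace $\sqrt2$.
\item Family $7$ contains an element of order $11$ and trace $(1+\sqrt{-11})/2$.
\item Families $44,49,75,79$ contain $\diag(1,1,-1,-1,\zeta_4,\zeta_4)$.
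\item In family $59$, the element $\diag(\omega,\omega,\omega^2,-\omega^2,1,1)$ is a product of involutions.
\end{itemize}
In family $48$, the group $Q_8$ acts faithfully on the two-dimensional $(-1)$-eigenspace of its central involution. So $k$ splits the quaternion algebra $(-1,-1)$. This proves necessity.

Now assume the conditions. For a liftable family it is enough that $\rho$ and $\lambda$ in \eqref{eq:lift} can be defined over $k$. This holds for the families in Table~\ref{tab:real}. It holds for families $7,30,72$, which are suspensions of representations of $L_2(11),A_5,D_{10}$ defined over $\QQ(\sqrt{-11}),\QQ,\QQ$.

In all other liftable families, $k$ is a splitting field of $G_i$. To read this from \cite[Table~1]{FWZ}, we need only the following splitting fields of the non-abelian direct factors that are not split by $\QQ$:
\[
\begin{array}{l|l}
\QQ(\sqrt{-2})&\GL_2(\FF_3),\ \mathrm{QD}_{16}\\
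\QQ(\omega)&A_4,\ \SL_2(\FF_3),\ (C_6\times C_2):C_2\\
\QQ(\zeta_4)&(C_4\times C_2):C_2,\ C_4^2:C_2,\ C_8:C_2\\
\QQ(\zeta_8)&(C_8\times C_2):C_2
\end{array}
\]
The group $Q_8$ is split by any field in which $-1$ is a sum of two squares.

For a non-liftable family we have $\omega\in k$. The Hesse forms settle the seven families of \S\ref{subsec:split}, since $4\mid e_i$ whenever $j=1728$ occurs. The groups of families $2,10,25,26,52,53,54$ are given over $\QQ(\omega)$ in \cite{Koi} and \cite[\S8.3]{FWZ}. The models used above for families $17,18,33,112,114$ have projective image in $\PGL_6(\QQ(\omega))$.

For family $41$, take the form $\Tr(x^2\varphi(x))$ on $\QQ(\zeta_7)$, where $\varphi(\zeta_7)=\zeta_7^{-2}$. Extend $\varphi$ to $\QQ(\omega,\zeta_7)$ by $\varphi(\omega)=\omega$, and choose $y\neq0$ with $\varphi(y)=\omega y$. Then $\varphi$ and the multiplications by $\zeta_7$ and $y$ are $\QQ(\omega)$-linear and generate all $126$ automorphisms.

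Finally, let $H$ be $H_5$ or $H_6$, so that $\sqrt6\in k$. We may assume that its derived subgroup is $H_{10}\leq\GL_6(k)$. For $\sigma\in\Gamma$, part (1) shows that $\sigma(H)$ is conjugate to $H$, necessarily by an element of $N(H_{10})$. The group $H_{10}\cong3.A_6$ is irreducible, and its automorphisms fixing the centre form $M_{10}$. Hence $N(H_{10})=\kb^\times H$ and $\sigma(H)=H$. Since $\sigma$ acts trivially on $A_6$, it acts trivially on $M_{10}$.

The last assertion follows because the least common multiple of the $e_i$ is $96$.
\end{proof}

\section{Hilbertian fields}\label{sec:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Take a smooth $F_0\in W_K(k)$, with $K_{F_0}=K$ if there is one. By Lemma~\ref{lem:sat}, we may compute $K^{\cl}$ in the $\Gamma$-stable saturation $H\leq\Aut(F_0)$. The group $\Gamma$ acts on $H$ through $\calA(K)$, so $K^{\cl}\leq K_{F_0}$. This proves the first assertion.

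Let $k$ be Hilbertian. Let $U\subset W_H$ be the open set of smooth forms with automorphism group $H$, and put
\[
Y=(C(K)\times U)/C(H),\qquad A=(C(K)\cap N(H))/C(H).
\]
A representation is determined by its character. So $A$ is the group of all automorphisms of $H$ that fix $K$ pointwise and preserve the trace.

The group $C(K)$ is connected, so $Y$ is a geometrically irreducible $k$-variety. The map $Y\to W_K$, $[c,F']\mapsto c\cdot F'$, is dominant by Lemma~\ref{lem:sat}(2). An element of $C(K)$ sends a given point of $U$ into $U$ exactly when it normalizes $H$. Hence $A$ acts simply transitively on each nonempty fibre.

Choose a finite extension $k'/k$ with $H\leq\GL_n(k')$. A Hilbert subset over $k'$ contains a Hilbert subset over $k$ \cite[Corollary~12.2.3]{FJ}. So there is $F\in W_K(k)$ whose fibre is a single nonempty $\Gal(\kb/k')$-orbit. A point $y=[c,F']$ of this fibre gives an isomorphism
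\[
\iota_y\colon H\to\Aut(F),\qquad h\mapsto chc^{-1},
\]
which is the identity on $K$ and preserves traces. Transported by $\iota_y$, the action of $\sigma\in\Gamma$ on $\Aut(F)$ becomes
\[
\alpha_\sigma=\iota_y^{-1}\circ\iota_{\sigma y}\circ\sigma\in\calA(K).
\]
As $\sigma$ runs through $\Gal(\kb/k')$, the automorphism $\alpha_\sigma$ runs through $A$. Every element of $\calA(K)$ differs from some $\alpha_\sigma$ by an element of $A$. Thus $\Gamma$ maps onto $\calA(K)$, and $K_F=\iota_y(K^{\cl})$.
\end{proof}

We will construct most of the new types as centralizers.

\begin{cor}\label{cor:cent}
Let $k$ be Hilbertian, let $F$ be a smooth form over $k$, and let $B\subset N(\Aut(F))$. Let $K$ consist of the elements of $K_F$ that commute with $B$ modulo scalars. If $K$ commutes with $B$ in $\GL_n$, then the type $K$ occurs over $k$.
\end{cor}

\begin{proof}
The saturation of $K$ in Lemma~\ref{lem:sat}(1) is stable under $\Gamma$ and under conjugation by $B$. Both act on it through $\calA(K)$. Hence $K^{\cl}=K$.
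\end{proof}

\section{Indecomposable cases}\label{sec:real}

From now on $k$ is formally real. We write $\RR$ for a real closure of $k$ and $\CC$ for $\kb$. The facts about real representations and real plane cubics used below hold over every real closed field.

\subsection{Real groups and their characters}

A \emph{real group} is a finite subgroup of $\GL_n(\RR)$ that fixes a smooth cubic form. We use the following observation several times.
\begin{equation}\label{eq:realtrace}
\text{If $\eta\in\mu_3$ and both $\tr g$ and $\tr(\eta g)$ are real, then these traces are equal.}
\end{equation}
In particular, the conjugacy class of $\mu_3\times G$ determines that of a real group $G$.

\begin{lem}\label{lem:reallift}
Let $F$ be a smooth form over $k$. Then $K_F=\mu_3\times G$ for a real group $G$. An element $g\in G$ lies in $\GL_n(k)$ in each of the following cases: its order is prime to $3$; its trace is a nonzero rational number; it preserves a $k$-subspace of dimension prime to $3$.
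\end{lem}

\begin{proof}
An automorphism of $X_F$ over $k$ is given by $g_0\in\GL_n(k)$ with $g_0\cdot F=\lambda F$. Its unique real lift in $\Aut(F)$ is $g=\lambda^{-1/3}g_0$. The \emph{multiplier} $g\mapsto\lambda$ is a homomorphism $G\to k^\times/k^{\times3}$ with kernel $G\cap\GL_n(k)$. This settles the first case. In the other two, we obtain $\lambda^{1/3}\in k$ from the trace of $g$, or from its determinant $\pm1$ on the subspace.
\end{proof}

For $g\in\Aut(F)$, the gradient of $F$ maps the $\lambda$-eigenspace of $g$ to the dual of the $\lambda^{-2}$-eigenspace, and has no nontrivial zero. This gives the standard inequality
\begin{equation}\label{eq:mult}
\mult_g(\lambda)\leq\mult_g(\lambda^{-2}).
\end{equation}

Let $n=6$ until \S\ref{subsec:three}. For a real group $G$, the number $m(G)$ is the average over $G$ of
\[
\psi(g)=\tfrac16\bigl((\tr g)^3+3\tr g\,\tr g^2+2\tr g^3\bigr)-(\tr g)^2.
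\]
We write $2a,2b,2c$ for involutions of trace $4,2,0$, and $3a,3b,3c$ for elements of order $3$ and trace $3,0,-3$. An element of order $6$ is named by its two primary parts. Applying \eqref{eq:mult} to $g$ and its powers leaves the following cases of order at most $8$, where a bare number denotes the order.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccccc}
g&1&2a&2b&2c&3a&3b&3c&4&5&7&8&3a2a&3a2b&3b2a&3b2b&3b2c&3c2b\\ \hline
\psi&20&8&4&0&2&2&-7&0&0&-1&-2&2&-2&-4&-2&0&1
\end{array}
\]
The same argument shows that the square of an element of order $4$ has class $2b$, and that an element of class $3b2b$ has eigenvalues $1,1,\pm\omega,\pm\omega^2$. An element of order $8$ has trace $\pm\sqrt2$ and determinant $-1$, and there is no element of order $11$. A form fixed by an element of class $3c$ is a sum of two ternary forms.

\begin{lem}\label{lem:small}
Let $G$ be a real group with no element of class $3c$.
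\begin{enumerate}
\item We have $m(G)\geq6$ if $|G|\leq4$, and $m(G)\geq4$ if $|G|\leq6$. Moreover, $m(G)\geq3$ if $G\cong D_8$, and $m(G)\geq2$ if $G\cong D_{12}$.
\item If $G\leq\SL_6$ is isomorphic to a subgroup of one of the groups below, then $m(G)$ is at least the number shown.
\[
\begin{array}{c|c|c|c|c|c}
L_2(7),\ S_5&A_5,\ \Hol(5)&S_4&D_{12}&D_8&S_3,\ C_4\\ \hline
1&2&3&4&5&6
\end{array}
\]
\item The group $G$ does not contain $Q_8$. An element of class $3b$ lies in no subgroup $\Dic_3$. It centralizes no four-group whose involutions have classes $(2b,2b,2b)$ or $(2a,2a,2b)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), average $\psi$ and note that a group of order $4$ contains an element of class $2b$. In (2), $\psi(g)$ depends only on the order of $g$, so $m(G)$ depends only on the abstract group. The listed groups lie in $\SL_6$ in families $12,15,29,42,45,58,73,83,77$ of Table~\ref{tab:real}, with the stated values of $m$.

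In (3), a subgroup $Q_8$ or $\Dic_3$ would act faithfully on the $(-1)$-eigenplane of its central involution. But neither group embeds in $\GL_2(\RR)$. For the last assertion, consider the $\omega$-eigenspace of an element of class $3b$. A commuting involution acts on it with determinant $1$ if it has class $2a$, and with determinant $-1$ if it has class $2b$. In a four-group, the product of the three determinants is $1$.
\end{proof}

In the rest of this section and in \S\ref{sec:split}, we write $K_F=\mu_3\times G$ and $H=\Aut(F)$. By Proposition~\ref{prop:descent}, we may assume that \emph{$G$ is dense in $H$}. We say that $G$ \emph{belongs to} family $i$ if $H$ is conjugate to $H_i$. By Lemma~\ref{lem:sat}(2), the number $i$ depends only on the conjugacy class of $G$.

\subsection{The real families}

For the $55$ families in Table~\ref{tab:real}, the descriptions in \cite[\S8.3]{FWZ} show that $H_i$ is conjugate to $\mu_3\times G_0$, where $G_0$ is the listed real group. We call these the \emph{real families}.

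\begin{prop}\label{prop:real}
If $G$ belongs to a real family, it is conjugate to $G_0$ or to one of the $28$ groups in the last column of Table~\ref{tab:real}. If $k$ is Hilbertian, all these groups occur, except that the four groups in families $13,14,76$ occur if and only if $\sqrt2\in k$.
\end{prop}

\begin{proof}
Identify $G_0$ with $\pi(H)$. By \eqref{eq:realtrace}, $\Gamma$ acts on $G_0$ by automorphisms that preserve all rational traces, and $G$ is conjugate to their common fixed group. Such automorphisms are as follows.
\begin{itemize}
\item They are inner in families $3$, $11$, $13$--$16$, $19$, $27$, $31$, $34$, $37$, $40$, $42$, $45$--$47$, $68$, $74$, $88$. Indeed, the displayed direct factors are recognized by their traces. The outer automorphisms of $S_6$, $S_3\wr C_2$, $C_2\wr S_3$ and $D_8$ change the trace of an element of order $2$ or $3$, and the other factors have no outer automorphisms.
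\item In families $12,29,39$, they are induced by $\PGL_2(7)$, $S_5$ and $\Hol(7)$.
\item In families $35,55,63$, they are generated by the inner automorphisms and the exchange of the two equal factors.
\item In families $60,71$, they preserve both factors.
\end{itemize}
In the other families we allow $G$ to be any subgroup.

Listing the centralizers in the first three cases, and the subgroups in the others, gives the last two columns of the table. A proper fixed group either appears in the last column, or is conjugate into the group of a family in the fourth column. Those families have larger dimension, so in the second case the group is not dense.

We give the details when $G_0$ has several dense fixed subgroups or a wreath factor. In family $27$, the group $G$ is a product of centralizers in $S_4$ and $S_3$. If one of them is intransitive, then $G$ lies in $S_4\times S_2$, $S_3^2$ or $S_3\times S_2^2$. The transitive centralizers are $S_4,D_8,C_4,V_4$ and $S_3,C_3$.

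In families $19,34,37$, the three classes of involutions of $S_3\wr C_2$ have centralizers $S_2\times S_3$, $D_8$ and $D_{12}$. An element of class $3a$ has centralizer $C_3\times S_3$. None of these gives a dense group. So $\Gamma$ acts trivially or through a group of order $3$ and class $3b$, whose centralizer is $C_3\wr C_2$. In families $35,55$, no involution has a dense fixed group, so $\Gamma$ acts through $C_3^2$. In family $63$, it acts through the product of $C_3$ and the exchange.

The groups in the last column are dense. It suffices to check the minimal ones, and the table records $\dim W_G-\dim C(G)$ for them. For example, $V_4\times C_3$ has six distinct characters and the eight invariants $u^3$, $ux^2$, $uy^2$, $uz^2$, $xyz$, $uw\bar w$, $w^3$, $\bar w^3$.

Each $G_0$ is defined over $\QQ$, except in families $13,14,76$. There it is defined over its character field $\QQ(\sqrt2)$, because an element of order $8$ in $\PGL_2(7)$ has a simple eigenvalue $1$. The four groups in these families contain an element of order $8$, so they require $\sqrt2\in k$ by Lemma~\ref{lem:reallift}. If $G_0\leq\GL_6(k)$, it occurs by Proposition~\ref{prop:descent}. Each group in the last column is the centralizer in $G_0$ of a subset of $G_0$, possibly together with the exchange in family $63$. It occurs by Corollary~\ref{cor:cent}.
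\end{proof}

\subsection{The other families}

\begin{prop}\label{prop:other}
If $G$ does not belong to a real family, it belongs to family $1$, $4$, $8$, $9$ or $21$.
\end{prop}

\begin{proof}
Replacing $k$ by $\RR$ can only enlarge $G$, so we assume that $k=\RR$. The pairing $R_3\times R_3\to R_6$ is perfect. The line $R_6$ is spanned by the Hessian, so $H$ acts on it by $\det^{-2}$, which is trivial on $G$. Hence the pairing is perfect on $R_3^G=R_3^H$. If $m(H)>0$, it follows that $\det^2$ is trivial on $H$.

Thus $e_i\leq2$ or $m(H_i)=0$. By \cite[Table~1]{FWZ}, this leaves $85$ families. They are the $55$ real ones, the five in the statement, and $25$ others, which we now exclude. None of the $25$ contains an element of class $3c$.

In families $2,5,6,10,17,25,26,33,52,53$, the Sylow $3$-subgroup of $G_i$ is $C_3^2$. It is not liftable, by the Sylow criterion of \cite{XZ}; see \cite[\S3.2]{FWZ}. Its inverse image in $H$ is therefore non-abelian of order $27$. Hence $9\nmid|G|$, all elements of order $3$ in $G$ have class $3b$, and every $H$-submodule has dimension divisible by $3$. Put $G_s=G\cap\SL_6$.

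\emph{Families $7,18,24,41,96,155,156$.} Here $m(H)=0$, and $G$ lies in the kernel of $\det^2$. In families $18,24,41,96$, this kernel is $H_{17},H_{21},H_{40},H_{88}$, respectively. In families $155,156$, we get $|G|\leq2$. In family $7$, the group $G=G_s$ is a subgroup of $L_2(11)$ of order prime to $11$, so it embeds in $A_5$ or $D_{12}$. In all cases $m(G)>0$.

\emph{Families of index $1$.} By the remarks above and Lemma~\ref{lem:small}(3), the group $G=G_s$ contains none of $C_3^2$, $C_8$, $Q_8$, $\Dic_3$ and $C_2\times C_6$. The subgroups of $G_i$ with this property embed in the groups below, and Lemma~\ref{lem:small}(2) gives $m(G)>m(H)$.
\[
\begin{array}{c|c|c|c}
i&G_i&m(H_i)&G\text{ embeds in one of}\\ \hline
2&A_7&0&L_2(7),\ S_5\\
5,6,10&M_{10},\ A_6&\leq1&A_5,\ \Hol(5),\ S_4\\
25&A_{4,3}&2&S_4,\ D_{12}\\
20,43,48&\GL_2(\FF_3),\ \mathrm{QD}_{16},\ Q_8&\leq3&D_{12},\ D_8\\
17,33,52&M_9,\ C_3^2:C_4,\ A_{3,3}&\leq4&S_3,\ C_4
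\end{array}
\]

\emph{Families $26,44,49,53$.} Their symplectic parts are families $25,43,48,52$, so the table applies to $G_s$. We may assume that $G\neq G_s$. Then $2m(G)=m(G_s)+s$, where $s$ is the average of $\psi$ on $G\setminus G_s$. In family $44$ this gives $2m(G)\geq5-2$, whereas $m(H)=1$. In family $49$ it gives $2m(G)\geq6$, whereas $m(H)=2$.

In families $26$ and $53$, the group $H$ has a unique central involution $t$. It is real, and it has class $2c$ because its eigenspaces are $H$-submodules. Thus $G=G_s\times\langle t\rangle$, and $\psi(tg)\geq0$ for $g\in G_s$ unless $g$ has order $6$. In family $53$ we get $m(G)\geq3>m(H)$. In family $26$, either $2m(G)\geq3$, or $G_s$ is $C_6$ or $D_{12}$ and $2m(G)\geq4-\frac86$. So $m(G)>1=m(H)$.

\emph{Families $59,75,79$.} In family $59$, the subgroups of order $12$ are the symplectic $D_{12}$, a group $\Dic_3$, and a group $C_2\times C_6$ containing two reflections. Elements of order $3$ have trace $0$, so Lemma~\ref{lem:small}(3) excludes the last two. Thus $G$ is the symplectic $D_{12}$, or $D_8$, or of order at most $6$. Hence $m(G)\geq3>m(H)$.

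In families $75$ and $79$, the group $G$ omits the central element $\diag(1,1,-1,-1,\zeta_4,\zeta_4)$, and it is not $Q_8$. So either $|G|\leq4$ and $m(G)\geq6$, or $G$ is one of the three subgroups $D_8$ in family $75$. One of these is symplectic, and the other two meet it in a four-group, for which $m=8$. Hence $m(G)\geq4>m(H_{75})$.
\end{proof}

\section{Decomposable cases}\label{sec:split}

We treat the five families of Proposition~\ref{prop:other}. Put $L=k(\omega)$, and write $\Tr$ for the trace of $L/k$. On $\CC^3=\RR^6$, let $\theta$ be multiplication by $\omega$ and let $c$ be complex conjugation. The complexification of $\RR^6$ is the sum $V'\oplus V''$ of the eigenspaces of $\theta$. A matrix $h\in\GL_3(\CC)$ acts on this sum as $(h,\bar h)$, and $c$ exchanges the summands. We also use the map $h^\natural=(h,h)$, which commutes with $c$ but need not be real.

\subsection{The Clebsch cubic surface}

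\begin{prop}\label{prop:clebsch}
A group belonging to family $8$ is $S_5\times S_3$, $S_5\times C_3$, $C_5\times S_3$ or $C_5\times C_3$. All four occur if $k$ is Hilbertian.
\end{prop}

\begin{proof}
The form $F$ is a sum over $k$ of a twisted Clebsch form in four variables and a binary cubic. By Lemma~\ref{lem:reallift}, $G=G'\times G''$ is the product of their stabilizers over $k$. Here $G''\leq S_3$. The group $G'$ is a centralizer in $S_5$, since $\Gamma$ acts on $S_5$ by inner automorphisms.

If $G'$ or $G''$ is intransitive, then $G$ lies in the group of family $16$, $27$ or $35$, and $m(G)>0$. This leaves the four listed groups. They are dense because $m(C_5\times C_3)=6-6=0$. The sum of the Clebsch form and $\Tr(w^3)$ has group $S_5\times S_3$, and Corollary~\ref{cor:cent} gives the other three.
\end{proof}

\subsection{Sums of two ternary cubics}

Put $E_1=\langle E_0,c\rangle$ and $E_2=\langle E_1,\Phi\rangle$. Then
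\[
E_2/\langle\theta\rangle=\FF_3^2:\langle\Phi,c\rangle,\qquad \langle\Phi,c\rangle\cong D_8.
\]
Let $T_+$ and $T_-$ be the lines of $\FF_3^2$ spanned by $\tau$ and $\delta$. They are the eigenlines of $c$. For $\Lambda\leq\langle\Phi,c\rangle$ and a $\Lambda$-stable subspace $T\subset\FF_3^2$, let $E(T,\Lambda)\leq E_2$ be the inverse image of $T:\Lambda$.

\begin{prop}\label{prop:ternary}
A group belonging to family $4$, $9$ or $21$ is one of the $17$ groups $E(T,\Lambda)$ in Table~\ref{tab:split}. If $k$ is Hilbertian, they all occur, except that the four groups of family $4$ occur if and only if $\sqrt3\in k$.
\end{prop}

\begin{proof}
The form $F$ has two indecomposable ternary summands. A smooth real ternary cubic has a real Hesse form \cite{BM}, and its real automorphism group is $S_3$. Suppose that both summands are real. Then $G$ lies in the group of family $34$, which has $m=2$. In family $21$ it even lies in $S_3^2$, which has $m=4$. So $G$ is not dense.

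Thus $F=f+\bar f$ over $\RR$, where $f$ is a cubic form on $\CC^3$. We take $f$ in Hesse form, with a real parameter if $j(f)$ is real. By \S\ref{subsec:split}, the real automorphism group of $F$ is $E_0$, $E_1$ or $E_2$ in family $21$, $9$ or $4$, respectively.

If $\theta\notin G$, then $G\cap\langle\tau,\delta\rangle$ has order at most $3$. Hence $G$ embeds in $D_8$ or $D_{12}$, and in family $21$ it embeds in $S_3$. This contradicts density, by Lemma~\ref{lem:small}(1). So $\theta\in G$. After conjugating a Sylow $2$-subgroup of $G$ into $\langle\Phi,c\rangle$, we have $G=E(T,\Lambda)$.

The space $R_3(F)^\theta=R_3(f)\oplus R_3(\bar f)$ has dimension $2$. The group $E_0$ acts trivially on it, $\Phi$ acts by $\det(\Phi)^{-2}=-1$, and $c$ exchanges the summands. Therefore $m(G)=2$ if $\Lambda\leq\langle\Phi^2\rangle$, $m(G)=0$ if $\Phi\in\Lambda$, and $m(G)=1$ otherwise. These three cases correspond to families $21$, $4$ and $9$.

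In the first case, $\mathcal G$ permutes the four lines of $\FF_3^2$ transitively, which leaves six groups. In the second, $T$ is $0$ or $\FF_3^2$, which leaves four. In the third, conjugation by $\Phi$ exchanges $c$ with $\Phi^2c$ and $T_+$ with $T_-$, which leaves seven. In the second case, $\theta$ and $\Phi$ are defined over $k$ by Lemma~\ref{lem:reallift}. Their product has trace $\pm\sqrt3$, so $\sqrt3\in k$.

Now let $k$ be Hilbertian. For a general Hesse form $f$ over $k$, the form $\Tr(f)$ on $L^3$ has group $E_1$. Put $\epsilon=\diag(\omega,1,1)$. The matrices $\tau^\natural,\delta^\natural,\epsilon^\natural$ normalize $\Aut(\Tr(f))$, and Corollary~\ref{cor:cent} gives the following groups.
\[
\begin{array}{c|ccccc}
B&\Phi^2&\epsilon^\natural&\epsilon^\natural,\delta^\natural&\tau^\natural&\epsilon^\natural,\tau^\natural\\ \hline
(T,\Lambda)&(0,\langle\Phi^2,c\rangle)&(T_-,\langle\Phi^2,c\rangle)&(T_-,\langle c\rangle)&(T_+,\langle c\rangle)&(0,\langle c\rangle)
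\end{array}
\]

For $E(\FF_3^2,\langle c\rangle)$, take $\Tr(f)$ with
\[
f=w_1^3+aw_2^3+a^2w_3^3+tw_1w_2w_3,
\]
where $a\in k$ is not a cube and $t\in k$ is general. Its group contains $\theta$, $\delta$ and $c$. It also contains the real lift of $(w_1,w_2,w_3)\mapsto(aw_3,w_1,w_2)$, which has multiplier $a$. The group is not all of $E_1$, because a linear involution would single out a flex of $f$ over $L$. The flexes lie on $w_1w_2w_3=0$, and none is defined over $L$.

The six groups of family $21$ are the centralizers of $\theta$ in the groups of family $9$. If $\sqrt3\in k$, the Hesse form with $t=3(\sqrt3-1)$ gives $E_2$. The other three groups of family $4$ are the centralizers in $E_2$ of $\theta$, of $\Phi^2$, and of both. Corollary~\ref{cor:cent} applies in all these cases.
\end{proof}

\subsection{The Fermat cubic}

\begin{prop}\label{prop:fermat}
A group belonging to family $1$ is one of the $23$ groups listed for it in Table~\ref{tab:split}. All of them occur if $k$ is Hilbertian.
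\end{prop}

\begin{proof}
If $6$, $4$ or $2$ of the six summands of $F$ are real, its real automorphism group is that of family $11$, $27$ or $19$, and $m(G)>0$. So over $\RR$ the form $F$ is equivalent to
\[
F_0=\Tr(w_1^3+w_2^3+w_3^3).
\]
The group of $F_0$, over $k$ or $\RR$, is $S_3\wr S_3$. Thus $G\leq S_3\wr S_3$. Let $D=G\cap C_3^3$ be its diagonal subgroup. The squarefree monomials in the $w_i,\bar w_i$ form a basis of $R_3$, and $R_3^G=0$.

Suppose that $D$ acts trivially on $w_3$. The stabilizer of the third coordinate plane in $G$ then acts on this plane through a $2$-subgroup of $S_3$. So it fixes a nonzero real linear form $\ell(w_3)$. The sum over the $G$-orbit of $(|w_1|^2+|w_2|^2)\ell(w_3)$ is a nonzero element of $R_3^G$, a contradiction.

Hence $D$ acts nontrivially on every coordinate. After permuting the coordinates and replacing some by their conjugates, $D$ is one of
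\[
C_3^3,\qquad D'=\{(a,a,b)\},\qquad D''=\{(a_1,a_2,a_3)\mid a_1a_2a_3=1\},\qquad\langle\theta\rangle.
\]
Every group obtained below contains $D'$ or $C_9$. It is dense, because $m(D')=10-10$ and $m(C_9)=6-6$.

\emph{Case 1: $D=C_3^3$.} The rotations of the three planes have trace $3$, so they are defined over $k$. Hence $F=\sum_i\Tr(a_iw_i^3)$ with $a_i\in L^\times$. Decompose $L^\times/L^{\times3}=P\oplus Q$ into the $(+1)$- and $(-1)$-eigenspaces of conjugation, and let $(p_i,q_i)$ be the class of $a_i$. By Kummer theory, $P=k^\times/k^{\times3}$ and $Q\cong\Hom(\Gamma,\ZZ/3)$. After replacing some $w_i$ by $\bar w_i$, we may assume that $q_i=\pm q_j$ implies $q_i=q_j$.

A semilinear map over $L$ with multiplier $\lambda\in P$ takes the $i$-th summand to the $j$-th exactly when $p_j=p_i+\lambda$ and $q_j=\pm q_i$. The sign is $+$ for a linear map and $-$ for an antilinear map. Therefore
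\[
G=(B_1\times B_2\times B_3):\Sigma.
\]
Here $B_i=S_3$ if $q_i=0$, and $B_i=C_3$ otherwise. The group $\Sigma\leq S_3$ consists of the permutations that preserve $(q_i)$ and change $(p_i)$ by a common translation. This gives $4+4+2+2=12$ groups, for $\Sigma=1,C_2,C_3,S_3$.

If $k$ is Hilbertian, both $P$ and $Q$ are infinite. Choose independent $p,p'\in P$. We obtain all twelve groups by taking $(p_i)=(0,p,p')$, $(0,0,p)$, $(0,p,2p)$ or $(0,0,0)$, with $(q_i)$ constant on the orbits of $\Sigma$.

\emph{Case 2: $D=D'$.} The rotations of the third plane are the only elements of class $3a$ in $D$. So $G$ preserves the decomposition $\CC^2\oplus\CC$, which is defined over $k$. By Lemma~\ref{lem:reallift}, $G=G'\times B_1$, where $B_1$ is $C_3$ or $S_3$.

The group $G'$ normalizes $C_3^\flat$, so it consists of linear and antilinear monomial maps of $\CC^2$. Its diagonal linear part is $C_3^\flat$. Hence a Sylow $2$-subgroup of $G'$ is trivial, or is generated by a linear involution, an antilinear involution, or a commuting pair of these. Thus $G'$ is conjugate to $C_3^\flat$, $C_6^\flat$, $S_3^\flat$ or $D_{12}^\flat$. This gives eight groups.

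For existence, apply Corollary~\ref{cor:cent} to $F_0$. The centralizer of the transposition of $w_1$ and $w_2$ is $D_{12}^\flat\times S_3$. Adding $\epsilon^\natural$ to $B$ gives $S_3^\flat\times S_3$. Adding one or both of $\diag(\omega,\omega,1)$ and $\diag(1,1,\omega)$ gives the other six groups.

\emph{Case 3: $D=D''$ or $D=\langle\theta\rangle$.} The only elements of class $3c$ in $D$ are $\theta^{\pm1}$. So $G$ consists of linear and antilinear monomial maps of $\CC^3$. Let $G^0$ be its linear part, and let $\nu$ be the character of $G^0$ on $w_1w_2w_3$.

If $\nu$ were trivial, the orbit sum of $w_1w_2w_3$ would be a nonzero element of $R_3^G$. So $\nu$ is a character of order $3$ of $G^0/D\leq S_3$. Therefore $G^0=\langle g\rangle D$, where $g$ has order $9$ and permutes the coordinates cyclically. Thus $G^0$ is $C_9$ or $C_9:C_3$. If $G\neq G^0$, an antilinear involution normalizes one of the one or three cyclic subgroups of order $9$. It inverts this subgroup, because it inverts $\theta$.

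So $G$ is $C_9$, $D_{18}$, $C_9:C_3$ or $\Hol(9)$. Each of these groups has only one real representation in which the subgroup $C_9$ acts by its six faithful characters.

We now exclude $D_{18}$. It is generated by involutions, so it would lie in $\GL_6(k)$. Up to conjugacy over $k$, it is then generated by the automorphisms
\[
g(w)=(\omega w_3,w_1,w_2),\qquad s(w)=(\bar w_3,\bar w_2,\bar w_1)
\]
of $F_0$. We compute $K^{\cl}$ for $K=\mu_3\times\langle g,s\rangle$ in $H=\Aut(F_0)=\mu_3\wr S_6$.

Since $W_H$ is a line, $N(H)=\kb^\times H$. An element of $H$ commuting with $g$ preserves $V'$ and $V''$, and acts on each as a power of $g$. If it also commutes with $s$, it is a power of
\[
u=g|_{V'}\oplus g^{-1}|_{V''}.
\]
So $\calA(K)$ is generated by conjugation by $u$ and the action of $\Gamma$ on $H$. Hence $\pi(K^{\cl})$ is the centralizer of $\pi(u)$ in $\pi(S_3\wr S_3)$.

Let $d\in C_3^3$. If $d\notin D''$, then $[d,g]$ is not scalar on $V'$. If $d\in D''$, then $[d,g]=\theta^j$ for some $j$, and $[d,u]$ is the same scalar on $V'$ and on $V''$. So the real part of $K^{\cl}$ has diagonal subgroup $D''$, and it is therefore $\Hol(9)$.

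By Theorem~\ref{thm:hilbert}, the group $D_{18}$ never occurs, and $\Hol(9)$ occurs if $k$ is Hilbertian. The centralizers of $\theta$ and $g$ in $\Hol(9)$ are $C_9:C_3$ and $C_9$. They occur by Corollary~\ref{cor:cent}.
\end{proof}

\section{Proofs of the classification theorems}\label{sec:proofs}

\subsection{Cubic fourfolds}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
Propositions~\ref{prop:real}, \ref{prop:other} and \ref{prop:clebsch}--\ref{prop:fermat} give
\[
55+28+4+17+23=127
\]
groups, together with the existence statements in (2).

Groups belonging to different families are not conjugate. Within a family other than family $1$, the listed groups are pairwise nonisomorphic. In family $1$, the Sylow $3$-subgroup separates the three cases. The groups in Cases~1 and~2 are separated by their actions on the canonical decompositions $\CC\oplus\CC\oplus\CC$ and $\CC^2\oplus\CC$. Those in Case~3 have different orders.

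Now let $k$ be real closed. The $55$ groups $G_0$ occur by Proposition~\ref{prop:descent}. In families $1,21,9,4$, the proofs above show that $G$ is $S_3\wr S_3$, $E_0$, $E_1$, $E_2$, and that these groups occur. In family $8$, the group $C_5$ is not the centralizer of an involution, and a real binary cubic has group $S_3$ or $S_2$. So only $S_5\times S_3$ occurs.

It remains to consider the $28$ proper subgroups in Table~\ref{tab:real}. Such a group must be the fixed group of one automorphism of order $2$. This leaves $D_8\times S_3$ in family $27$, $S_3\times\Delta$ in family $63$, and the subgroups in families $58,60,74,76,99$.

The first two are centralizers in $G_0$ of a real involution $b\in N(G_0)$. It is a double transposition in the first case, and the exchange of the two factors $S_2$ in the second. By Hilbert's Theorem~90, $b=M^{-1}\overline M$ for some $M\in\GL_6(\CC)$. The group $M(\mu_3\times G_0)M^{-1}$ is $\Gamma$-stable, and its real part is conjugate to this centralizer. So both groups occur.

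In the other five cases, $G$ contains the rotation subgroup of a dihedral factor of $G_0$. This factor is $\Gamma$-stable, and it acts faithfully on the real $(-1)$-eigenplane of its central involution. Choose coordinates $w,\bar w$ on this plane that diagonalize the rotations. A reflection then has the form $(w,\bar w)\mapsto(t\bar w,t^{-1}w)$. Its product with its complex conjugate has finite order and eigenvalues $|t|^{\pm2}$. Hence $|t|=1$ and the reflection is real, so $G=G_0$.

Thus exactly $55+5+2=62$ groups occur.
\end{proof}

\subsection{Cubic threefolds}\label{subsec:three}

As in \cite[\S7]{FWZ}, we use the suspension $F\mapsto F+x_6^3$.

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
Let $n=5$ and $K_F=\mu_3\times G$, with $G$ dense in $\Aut(F)$. By Lemma~\ref{lem:reallift}, $G\leq\GL_5(k)$. The number $r$ of one-variable summands of $F$ over $\kb$ is $0$, $1$, $2$ or $5$. We first show that $r=0$.

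If $r=5$, the real automorphism group of $F$ is $S_5$, $S_3\wr C_2$ or $S_3^2$. These are the groups of threefold families $8,10,12$, so $m(G)>0$, contrary to density. If $r=2$, then $G$ is conjugate into $S_3^2$ and $m(G)\geq2$. But the families with $r=2$ have dimension at most $1$.

If $r=1$, write $F=F'+ax_5^3$. The group $G$ fixes $x_5$. Let $t$ be the dimension of its fixed space in the other four variables. The invariant quadrics in these variables span a space of dimension at least $t(t+1)/2+1$ if $t<4$, and of dimension $10$ if $t=4$. This exceeds $t$, so $R_2(F')^G\neq0$. Now $\diag(1,1,1,1,\omega)$ acts nontrivially on $x_5R_2(F')^G\subset R_3(F)^G$, contrary to density.

So $r=0$, and $\Aut(F+x_6^3)=\Aut(F)\times\mu_3$. Thus the suspension has group $G\oplus1$ over $k$. By \eqref{eq:mult} for $F$, every $g\in G\oplus1$ satisfies $\mult_g(1)>\mult_g(-1)$. This excludes the classes $2c$, $3c$, $3a2b$ and $3b2a$, the elements of order $4$ and trace $0$, and the elements of order $7$, $10$ or $15$.

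What remains of the two tables consists of the $18$ groups $G_0$ in the first row below, and the eight proper subgroups listed with them.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|cccccccccccccccccc}
\text{fourfolds}&29&31&37&55&58&65&68&70&83&88&97&99&106&115&119&120&132&133\\ \hline
\text{threefolds}&7&8&10&12&13&16&17&18&19&21&25&26&27&30&31&32&34&35
\end{array}
\]
The eight subgroups are $C_3\wr C_2$, $C_3\times S_3$, $C_3^2$, $C_6^\flat$, $C_5$, $C_3\times S_2$, $C_4$ and $C_3$. None of them occurs over a real closed field, by the proof of Theorem~\ref{thm:fourfold}(1).

Conversely, remove one trivial summand from each of the $18$ groups $G_0$. By \cite[\S8.3]{FWZ}, the group $\mu_3\times G_0$ becomes the saturated group of the threefold family in the second row. These representations are rational, so they occur over $k$ by Proposition~\ref{prop:descent}. The eight subgroups are centralizers in them, and occur over Hilbertian fields by Corollary~\ref{cor:cent}.
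\end{proof}

\section{Classification results}\label{sec:tables}

The name of a group in the tables specifies its representation, as follows.
\begin{enumerate}
\item The group $S_r$ acts on $\RR^{r-1}$ by its reflection representation. The transitive subgroups $C_3<S_3$; $C_4,V_4,D_8<S_4$; $C_5,D_{10}<S_5$; and $C_7,F_{21},\Hol(7),L_2(7)<S_7$ act by restriction. The group $\Delta<S_2^2$ is the diagonal.
\item On $\CC^2=\RR^4$, we put $C_3^\flat=\langle\omega\rangle$ and $C_6^\flat=\langle\omega,\diag(1,-1)\rangle$. Adjoining complex conjugation gives $S_3^\flat$ and $D_{12}^\flat$.
\item Products and wreath products act on direct sums. Trivial summands are added to reach dimension $6$.
\item Square brackets denote a group of $6\times6$ permutation matrices, given by its name or by generators. The groups $[S_4]$ and $[A_4]$ permute the edges of a tetrahedron, and $[D_{12}]$ permutes the vertices of a hexagon. The groups $[S_3]$ and $[C_6]$ are regular.
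\item The group $\PGL_2(7)$ acts by one of the two extensions of the representation of $L_2(7)$, and $D_{16}$ is its Sylow $2$-subgroup. The group $D_8'<D_{16}$ is the dihedral subgroup not contained in $\SL_6$. The group $S_5'$ acts by the sum of the trivial representation and the five-dimensional irreducible representation of determinant $1$, and $\Hol(5)<S_5'$.
\end{enumerate}

The $127$ groups of Theorem~\ref{thm:fourfold} are those in the second and last columns of Table~\ref{tab:real}, and those in Table~\ref{tab:split}. Over $\RR$, we obtain the second column of Table~\ref{tab:real}, the two groups marked $\dagger$, and the last column of Table~\ref{tab:split}. Over $\QQ$, we obtain all groups except those of families $4,13,14,76$.

In Table~\ref{tab:real}, the fourth column lists the families whose groups contain the non-dense fixed subgroups of $G_0$. The difference in parentheses is $\dim W_G-\dim C(G)$ for the minimal groups in that entry.

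{\small
\begin{longtable}{|c|c|c|l|p{6.2cm}|}
\caption{The real families and their dense fixed subgroups.}\label{tab:real}\\
\hline
No.&$G_0$&$m$&Larger families&Dense proper fixed subgroups\\ \hline
\endfirsthead
\hline
No.&$G_0$&$m$&Larger families&Dense proper fixed subgroups\\ \hline
\endhead
\hline
\endfoot
3&$S_7$&0&11, 16, 27, 39&\\
11&$S_6$&1&34, 46, 47, 70&\\
12&$L_2(7)$&1&39, 73, 83&\\
13&$\PGL_2(7)$&0&39, 76, 84&\\
14&$\PGL_2(7)$&0&39, 76, 84&\\
15&$S_5'$&1&58, 70, 73&\\
16&$S_5\times S_2$&1&63, 71, 74&\\
19&$(S_3\wr C_2)\times S_2$&1&35, 60, 74&$(C_3\wr C_2)\times S_2$\quad$(5-4)$\\
27&$S_4\times S_3$&2&47, 55, 63&$D_8\times S_3{}^\dagger$, $C_4\times S_3$, $V_4\times S_3$,\newline $S_4\times C_3$, $D_8\times C_3$,\newline $C_4\times C_3$, $V_4\times C_3$\quad$(8-6)$\\
29&$[L_2(5)]$&2&70, 83, 97&\\
31&$S_5$&2&70, 88, 99&\\
34&$[S_3\wr C_2]$&2&55, 78, 84&$[C_3\wr C_2]$\quad$(6-4)$\\
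35&$S_3^2\times S_2$&2&63, 85&$C_3\times S_3\times S_2$, $C_3^2\times S_2$\quad$(8-6)$\\
37&$S_3\wr C_2$&2&55, 58, 99&$C_3\wr C_2$\quad$(8-6)$\\
39&$F_{21}$&2&106&$C_7$\quad$(8-6)$\\
40&$\Hol(7)$&1&39, 109&\\
42&$\Hol(5)$&2&70, 77&\\
45&$[S_4]$&3&73, 106&\\
46&$[C_2\wr S_3]$&2&74, 109&\\
47&$S_4\times S_2$&3&74, 88&\\
55&$S_3^2$&4&83, 88&$C_3\times S_3$, $C_3^2$\quad$(12-8)$\\
58&$D_{12}^\flat$&4&83, 97&$C_6^\flat$\quad$(12-8)$\\
60&$D_{12}^\flat\times S_2$&2&85, 100&$C_6^\flat\times S_2$\quad$(8-6)$\\
63&$S_3\times S_2^2$&4&98&$S_3\times\Delta^\dagger$, $C_3\times S_2^2$,\newline $C_3\times\Delta$\quad$(14-10)$\\
65&$[A_4]$&4&97, 106&\\
66&$[C_2\wr C_3]$&3&65, 98, 109&\\
68&$S_4$&4&99, 115&\\
70&$D_{10}$&4&119&$C_5$\quad$(12-8)$\\
71&$D_{10}\times S_2$&2&121&$C_5\times S_2$\quad$(8-6)$\\
73&$[(1234)(56),(13)(56)]$&5&77, 97&\\
74&$D_8\times S_2$&4&98, 100&$C_4\times S_2$\quad$(12-8)$\\
76&$D_{16}$&2&73, 80&$C_8$\quad$(8-6)$\\
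77&$[(1234)(56)]$&6&119&\\
78&$[(1234)(56),(13)]$&5&77, 120, 122&\\
80&$D_8'$&3&77, 122&\\
83&$S_3^\flat$&6&106, 119&\\
84&$[D_{12}]$&3&83, 107, 109, 122&\\
85&$S_3^\flat\times S_2$&3&83, 107, 108, 121&\\
88&$S_3\times S_2$&6&120&$C_3\times S_2$\quad$(18-12)$\\
97&$V_4$&8&119&\\
98&$S_2^3$&7&97, 120, 121&\\
99&$D_8$&6&97, 120&$C_4$\quad$(18-12)$\\
100&$V_4\times S_2$&5&97, 121, 122&\\
106&$C_3^\flat$&8&132&\\
107&$[S_3]$&4&106, 134&\\
108&$C_3^\flat\times S_2$&4&106, 133&\\
109&$[C_6]$&4&106, 134&\\
115&$S_3$&8&133&$C_3$\quad$(26-18)$\\
119&$\Delta$&12&132&\\
120&$S_2^2$&10&119, 133&\\
121&$\Delta\times S_2$&8&119, 133, 134&\\
122&$[(12)(34),(13)(24)(56)]$&6&119, 134&\\
132&$1$&20&&\\
133&$S_2$&14&132&\\
134&$[(12)(34)(56)]$&10&132&\\
\end{longtable}

\begin{longtable}{|c|l|c|c|}
\caption{Groups belonging to the decomposable families. Each $B_i$ is $C_3$ or $S_3$.}\label{tab:split}\\
\hline
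No.&Groups&Number&Over $\RR$\\ \hline
1&$B_1\times B_2\times B_3$,\quad $(B_1\wr C_2)\times B_2$,\quad $B_1\wr C_3$,\quad $B_1\wr S_3$&12&$S_3\wr S_3$\\
&$C_3^\flat\times B_1$,\quad $C_6^\flat\times B_1$,\quad $S_3^\flat\times B_1$,\quad $D_{12}^\flat\times B_1$&8&\\
&$C_9$,\quad $C_9:C_3$,\quad $\Hol(9)$, acting on $\QQ(\zeta_9)\otimes\RR$&3&\\ \hline
4&$E(T,\langle\Phi\rangle)$ and $E(T,\langle\Phi,c\rangle)$, with $T=0,\FF_3^2$&4&$E_2$\\ \hline
8&$S_5\times B_1$,\quad $C_5\times B_1$&4&$S_5\times S_3$\\ \hline
9&$E(T,\langle c\rangle)$, with $T=0,T_+,T_-,\FF_3^2$&4&\\
&$E(T,\langle\Phi^2,c\rangle)$, with $T=0,T_-,\FF_3^2$&3&$E_1$\\ \hline
21&$E(T,1)$ and $E(T,\langle\Phi^2\rangle)$, with $T=0,T_-,\FF_3^2$&6&$E_0$\\ \hline
\end{longtable}
}

\end{document}
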